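\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,microtype,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\offline}{\textsc{offline}}
\newcommand{\inhull}{\textsc{inhull}}
\newcommand{\nham}{\textsc{\#ham}}
\newcommand{\npath}{\textsc{\#path}}
\newcommand{\nsurround}{\textsc{\#surround}}
\newcommand{\npoly}{\textsc{\#poly}}

\title{Non-crossing Hamiltonian Paths and Cycles\\ in Output-Subpolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be the number of non-crossing Hamiltonian paths, or the number of polygonalizations, of $n$ points in the plane, with collinearities allowed. Eppstein showed that these structures can be listed in time $(nN)^{O(1)}$. We show that in time
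\[O(n\log n)+2^{O(\sqrt{\log N}\log\log N)}=O(n\log n)+N^{o(1)}\]
one can compute $N$ exactly and build a data structure that returns any entry of the list, given its position, in time $O(n)+(\log N)^{O(1)}$. We also sharpen the polynomial relations behind Eppstein's theorem. Their exponents, previously known to be at least $1.585$ for paths and $1.388$ for cycles, are both at least~$2$, and $2$ is the exact value for point sets with subexponentially many structures.
\end{abstract}

\section{Introduction}

How much can be learned about the simple polygons through a given set of points without looking at each of them? The number $N$ of these polygonalizations may be one, or polynomial in the number $n$ of points, or exponential, so it is natural to measure running times in terms of both $n$ and $N$. Eppstein~\cite{Epp} proved that the polygonalizations, and likewise the non-crossing Hamiltonian paths, can be listed in time $(nN)^{O(1)}$. His algorithms run through two larger families, the surrounding polygons and the non-crossing paths, which he showed to be only polynomially larger. The same analysis estimates $\log N$ to within a constant factor. He left the exponents undetermined, and asked for a better dependence on $N$ and for more accurate counts.

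Our main result is that, apart from the time to write the structures down, the dependence on $N$ can be made subpolynomial. In time $O(n\log n)+2^{O(\sqrt{\log N}\log\log N)}$ we find the exact value of $N$ and construct an implicit list of all the structures, whose entries can be read in any order. This gives a listing algorithm whose time is linear in $N$ up to logarithmic factors. It also gives exact counting and exactly uniform sampling in far less time than any listing algorithm needs. The method is to discard all but a polylogarithmic (in $N$) number of points, record the effect of the discarded points in weights, and add up the weights by dynamic programming over small separators.

In a final section we return to the two larger families. We determine all four counts up to lower-order terms in their logarithms, whenever the output is subexponential. For these inputs the number of non-crossing paths is $(nN)^{2+o(1)}$, and the number of surrounding polygons is either $N^{1+o(1)}$ or $N^{2+o(1)}$, according to a simple test.

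Two natural statements remain out of reach. We have no lower bound to match our running time, and we do not prove that the exponent $2$ suffices when $N$ is exponential in $n$.

\subsection{Related work}

Yamanaka et al.~\cite{Yam} introduced surrounding polygons and listed them by reverse search; see~\cite{Ter,AkrYam} for faster and more general versions. Wettstein~\cite{Wet} compiled the polygonalizations of a point set in general position into an acyclic graph of exponential size, which supports counting, listing and sampling. Nakahata et al.~\cite{Nak} reduced the time for this to $4^nn^{O(1)}$, and later pruned the graph for inputs with few points inside the convex hull~\cite{Nak2}.

Alvarez, Bringmann, Curticapean and Ray~\cite{ABCR} raised the question of counting non-crossing structures in time sublinear in their number, and counted polygonalizations in time $n^{O(d)}$ for points with $d$ convex layers. The closest result to ours is by Marx and Miltzow~\cite{MM}, who count non-crossing Hamiltonian paths and cycles in general position in time $n^{O(\sqrt n)}$. That bound is $N^{o(1)}$ only when $\log N$ grows faster than $\sqrt n\log n$. Ours matches it when $N$ is exponential, and holds for every $N$ and every point set.

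Section~\ref{sec:count} builds on these two papers. From~\cite{ABCR} we take constrained Delaunay triangulations as canonical completions, and canonical paths to the boundary as separators; the latter refine an idea of Anagnostou and Corneil~\cite{AC}. From~\cite{MM} we take annotated triangles and the combination of such paths with small breadth-first layers, which we choose in the manner of Baker~\cite{Bak}. We give a complete proof because we need a version in which the vertex set is not fixed, and in which the exponent depends on the number of vertices used and not on the number available.

For optimization, running times exponential in $\sqrt h\log h$ are known for point sets with $h$ points inside the hull. Knauer and Spillner~\cite{KS} obtained them for minimum-weight triangulation and the traveling salesperson problem, and Gawrychowski and Rusak~\cite{GR} combined separators with a reduction of the instance size for the latter. Those algorithms need to preserve only one optimal solution, whereas counting has to account for each solution exactly once.

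\section{An algorithm in two stages}

We begin with the algorithm and its time bounds, leaving the details to the next two sections. Throughout, $S$ is a set of $n$ points, not all on one line, and $\log x$ means $\log_2\max(x,2)$. We charge unit time for arithmetic on coordinates and on integers of $O(\log n)$ bits.

\begin{definition}
A \emph{plane graph} on a finite point set has the points as vertices and line segments as edges, with no two edges crossing and no vertex interior to an edge. A \emph{non-crossing} path or cycle of $S$ is a path or cycle in some plane graph on $S$. A \emph{polygonalization} is a non-crossing Hamiltonian cycle. A \emph{surrounding polygon} is a non-crossing cycle with every unused point of $S$ inside it. We write $\npath(S)$, $\nham(S)$, $\nsurround(S)$ and $\npoly(S)$ for the numbers of non-crossing paths, non-crossing Hamiltonian paths, surrounding polygons and polygonalizations.
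\end{definition}

\begin{definition}
As in~\cite{Epp}, $\offline(S)$ is the least number of points of $S$ missed by a line, and $\inhull(S)$ is the number of points of $S$ in the interior of its convex hull.
\end{definition}

We use the following consequences of Eppstein's lower bounds.

\begin{lemma}[Eppstein~\cite{Epp}]\label{lem:epp}
For every non-collinear $S$ we have $\nham(S)\ge 2^{\offline(S)}$, $\npoly(S)\ge1$, and $\min(\offline(S),\inhull(S))=O(\log\npoly(S))$.
\end{lemma}

Let $m=\offline(S)$ when we seek paths, and $m=\min(\offline(S),\inhull(S))$ when we seek cycles. If $\inhull(S)=0$, the only polygonalization is the boundary of the hull, so we assume $m\ge1$.

\begin{algorithm}[indexing non-crossing Hamiltonian paths or cycles]\label{alg}\leavevmode
\begin{itemize}
\item Replace $S$ by a set of $O(m^3)$ \emph{sites}. Each path or cycle of $S$ is represented by a \emph{sketch}, a plane graph on $O(m)$ of the sites, and the weight of a sketch is the number of structures that it represents (Section~\ref{sec:shrink}).
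\item Compute the total weight $N$ of the sketches by dynamic programming, and keep the tables (Section~\ref{sec:count}).
\item Given an index $i\in\{1,\dots,N\}$, trace back through the tables to a sketch and to one of the structures that it represents.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{thm:param}
The first two steps of Algorithm~\ref{alg} take time $O(n\log n)+2^{O(\sqrt m\log m)}$. The third takes time $O(n)+m^{O(1)}$, and is a bijection from $\{1,\dots,N\}$ to the non-crossing Hamiltonian paths or to the polygonalizations of $S$.
\end{theorem}

We prove this in Section~\ref{sec:together}. Our main theorem follows from it.

\begin{theorem}\label{thm:main}
Let $S$ be any set of $n$ points, and let $N$ be $\nham(S)$ or $\npoly(S)$. In time
\[O(n\log n)+2^{O(\sqrt{\log N}\log\log N)}\]
we can compute $N$ and a data structure that returns the $i$th of these $N$ structures, in a fixed ordering, in time $O(n)+(\log N)^{O(1)}$ for any given $i$.
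\end{theorem}

\begin{proof}
Collinear sets are trivial. For all others, apply Theorem~\ref{thm:param} and the bound $m=O(\log N)$ of Lemma~\ref{lem:epp}.
\end{proof}

\section{Shrinking the point set}\label{sec:shrink}

All but $m$ points of $S$ lie on a line or on a convex curve. We show that these points fall into $O(m^2)$ classes, within each of which only their order matters.

\subsection{Base points and classes}

\begin{definition}
We split $S$ into a \emph{core} $K$ of $m$ points and \emph{base points} that lie on a directed curve~$\Gamma$, in one of two ways.
\begin{itemize}
\item In the \emph{line case}, $L$ is a line missing $\offline(S)$ points, and $K=S\setminus L$. The curve $\Gamma$ is a segment of $L$. Its endpoints, the \emph{sentinels}, lie beyond all base points and all points where $L$ meets a line through two core points.
\item In the \emph{hull case}, used only for cycles, $\Gamma$ is the boundary of the convex hull and $K$ is the set of interior points.
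\end{itemize}
\end{definition}

\begin{observation}\label{obs:base}
Let $P$ be a surrounding polygon or, in the line case, a non-crossing path. Every edge of $P$ between two base points joins points that are consecutive along $\Gamma$. In the hull case, $P$ visits every base point.
\end{observation}

\begin{proof}
An edge along $\Gamma$ cannot pass over a base point, and this settles the line case. In the hull case a base point cannot be inside $P$, so it is a vertex of $P$. An edge between base points that does not run along $\Gamma$ would be a chord with base points strictly on both sides. The rest of $P$ could not reach both sides.
\end{proof}

We next choose some \emph{anchors} on $\Gamma$. In the line case these are the two sentinels. In the hull case, we shoot three rays from each core point, in directions that positively span the plane. For each ray we take two consecutive base points whose segment contains the point where it meets $\Gamma$. This gives at most $6m$ anchors, whose convex hull has $K$ in its interior.

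\begin{definition}
Cut $\Gamma$ at the anchors and at its intersections with lines through two core points. A base point at a cut forms a \emph{class} by itself. The base points on an open arc between consecutive cuts, if there are any, also form a class. In the line case, a \emph{crossing site} is a point of $L\setminus S$ on a segment between two core points. The \emph{sites} are the core points, the anchors, the crossing sites, and the first $2m+2$ points of each class (or the whole class, if it is smaller).
\end{definition}

There are $O(m^2)$ classes and $O(m^3)$ sites. Every crossing site is at a cut.

\subsection{Sketches}

Let $V$ be a set of sites that includes the core and the anchors. Its \emph{frame} is the path (in the line case) or cycle (in the hull case) that joins the points of $V\cap\Gamma$ in order by line segments.

\begin{definition}
A \emph{sketch} consists of such a set $V$ and a path or cycle $Q$, according to which we are counting, through all points of $V$ except the sentinels. It must satisfy the following conditions.
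\begin{enumerate}
\item[(S1)] The union of $Q$ and the frame is a plane graph on $V$, and every edge of $Q$ with both ends on $\Gamma$ is a frame edge.
\item[(S2)] At each crossing site in $V$, $Q$ passes straight from one core point to another.
\item[(S3)] $V$ meets each class in an initial portion of the class, possibly empty. Every base point in $V$ that is not an anchor is incident to fewer than two frame edges of $Q$.
\end{enumerate}
A frame edge is \emph{covered} if it belongs to $Q$, and \emph{open} otherwise.
\end{definition}

A base point of $V$ that is not an anchor is adjacent to the core or is an end of $Q$, so there are at most $2m+2$ of them. There are at most $m$ crossing sites in $V$. Hence every sketch has at most $12m$ vertices.

Suppose that a class $R$ has $j$ points in $V$. These points define $j+1$ \emph{slots}: one before them, one after them, and one between each consecutive pair. Each slot belongs to a frame edge. (When $j=0$, the only slot belongs to the frame edge that passes over $R$.) Let $c$ be the number of slots that belong to covered edges. A \emph{filling} of $R$ is a way of writing $|R|-j$ as an ordered sum of $c$ non-negative integers, one for each of these slots. The number of fillings is
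\[
W(R)=\binom{|R|-j+c-1}{c-1}\quad\text{if } c\ge1.
\]
If $c=0$, then $W(R)$ is $1$ when $j=|R|$ and $0$ otherwise. The \emph{weight} of the sketch is $\prod_R W(R)$.

\begin{lemma}\label{lem:sketch}
The non-crossing Hamiltonian paths (or cycles) of $S$ correspond one-to-one to the choices of a sketch and a filling of each class.
\end{lemma}

\begin{proof}
Let $P$ be a non-crossing Hamiltonian path or cycle. In the line case, subdivide each edge that crosses $L$ at its crossing site. Mark the subdivision points, the anchors, and the base points at which $P$ has fewer than two edges along $\Gamma$. At most $2m+2$ base points are marked for the last reason. Unmarked base points have both edges along $\Gamma$. So, by Observation~\ref{obs:base}, each arc of $\Gamma$ between consecutive marked points is either traversed by $P$ from end to end, or has no point of $P$, and hence no base point, in its interior. The numbers of unmarked points in the slots therefore give a filling of each class. Now forget the unmarked points, and slide the marked points of each class along $\Gamma$ to the first points of that class, keeping their order. Finally, straighten the arcs between marked points into frame edges.

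Conversely, suppose we have a sketch and fillings. Slide the vertices of each class to the base points that leave the prescribed number of points in each covered slot and none in the open slots. Replace each covered edge by the corresponding arc of $\Gamma$, and undo the subdivisions at crossing sites. The result visits every point of $S$ once, and by (S3) its marked points are the vertices that we started from. The two operations are thus inverse to each other, and it remains to check that neither creates a crossing.

Call an edge \emph{transverse} if it has an endpoint in $K$. Before the slide, in either direction, transverse edges meet $\Gamma$ only at their own endpoints. (For a sketch in the line case, this holds because the frame covers $\Gamma$.) It stays true during the slide, because the only transverse edges that move go from $\Gamma$ to $K$. In the hull case the frame bounds the convex hull of $V$, which has $K$ in its interior, so transverse edges also meet the frame only at their endpoints.

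We therefore need only show that the transverse edges continue to form a plane graph as they move. At the first moment when they failed to, a vertex would lie in the interior of one of them. This vertex cannot be on $\Gamma$, so it is a core point, and the edge is a moving one. The moving end of the edge would then lie on a line through two core points. This is impossible, because moving points stay within open arcs between cuts.
\end{proof}

\subsection{A local description of sketches}

\begin{definition}
A \emph{local system} consists of a finite set of sites in the plane, some of them \emph{required}, a finite set of \emph{labels} for each site, and a symmetric relation of \emph{compatibility} between labels. Each label has a non-negative integer weight and \emph{names} some other sites. A \emph{configuration} is a set $V$ of sites, including the required ones, with one label at each, such that:
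\begin{itemize}
\item whenever $u\in V$ names $v$, then $v\in V$, $v$ names $u$, and their labels are compatible;
\item the pairs that name each other form a plane graph on $V$.
\end{itemize}
Its weight is the product of the weights of its labels.
\end{definition}

Fix an ordering of the sites. We direct each path $Q$ away from its earlier end. We start each cycle $Q$ at a fixed core point, and direct it toward the earlier of the two neighbors of that point.

\begin{lemma}\label{lem:local}
For each possible starting site $s$, there is a local system with $(2m)^{O(1)}$ labels whose configurations correspond one-to-one, preserving vertex sets and weights, to the sketches that start at $s$.
\end{lemma}

\begin{proof}
The required sites are $s$, the core points and the anchors. The label of a vertex $v$ contains whichever of the following items apply to it, and names the sites in the first two.
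\begin{itemize}
\item Its predecessor and successor in $Q$, and its position in $Q$.
\item Its previous and next vertices in the frame.
\item For a base point, the number $c(v)$ of covered slots of its class that come before it.
\end{itemize}
Compatible labels must agree on which of the two vertices precedes the other, both in $Q$ and in the frame.

Position $0$ is allowed only at $s$, and is required there. Every other vertex, except a sentinel, must have a predecessor, whose position must be smaller by one. Following predecessors therefore leads to $s$. As each vertex has at most one successor, $Q$ is a single path or cycle. For a cycle, we demand that every vertex of $Q$ have a distinct predecessor and successor, in the prescribed order at $s$. For a path, $s$ has no predecessor, and only a site later than $s$ may lack a successor.

Every vertex on $\Gamma$ must have a previous and a next frame vertex, with the obvious exception for the sentinels. These must lie in the appropriate directions along $\Gamma$, with no anchor passed over. Following previous vertices then leads to an anchor, and each vertex has only one next vertex. So the vertices between two consecutive anchors form a single chain, and these chains make up the frame.

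The second half of (S1), condition (S2), and the second half of (S3) are conditions on single labels. So is the first half of (S3): a base point that is not first in its class must have the preceding point of the class as its previous frame vertex. The value $c(v)$ must be $1$ or $0$, according as the frame edge entering $v$ is covered or open, plus the value at the previous vertex if that is in the same class.

A label shows whether its site is the last vertex in its class $R$. If so, it determines $j$ and $c$, and we give it a factor $W(R)$. We also give a label a factor $0$ if the frame edge leaving it is open and passes over a whole class. This accounts for the classes with $j=0$.
\end{proof}

\section{Counting configurations}\label{sec:count}

In this section we prove the following. The operations that it counts are additions and multiplications of weights, together with bookkeeping.

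\begin{lemma}\label{lem:count}
Suppose that a local system has at most $M$ sites and labels, where $M\ge2$, and that each configuration has at most $t\le M$ vertices. Then the total weight of the configurations can be computed with $M^{O(\sqrt t)}$ operations.
\end{lemma}

\subsection{Tilings}

Enclose the sites in the interior of a triangle $\Delta$, with \emph{corners} $o_1,o_2,o_3$ in counterclockwise order. After a shear $(x,y)\mapsto(x,y+\sigma x)$ we may assume that no four sites or corners are cocircular. Indeed, for four points not all on a line, cocircularity is a nontrivial quadratic equation in $\sigma$, so one of the first $O(M^4)$ integers will do.

\begin{definition}
A \emph{tile} is a non-degenerate triangle whose vertices are sites or corners, with a weight and with a label on each vertex and side. The corners and sides of $\Delta$ always carry fixed labels. Given a set of tiles, a \emph{tiling} is a triangulation of $\Delta$, with labeled vertices and edges, in which every triangle is one of the tiles. Its weight is the product of the weights of its tiles.
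\end{definition}

We will use two devices. First, a label at a site $v$ can \emph{demand} an edge to another point $u$. To enforce this, we allow only those tiles at $v$ for which the ray from $v$ toward $u$ either meets the tile only in $v$, or runs along a side that ends at $u$. The ray must enter some tile at $v$, so this holds for all tiles at $v$ exactly when $vu$ is an edge. Second, fix a direction that is not parallel to any line through two sites or corners. A tile \emph{owns} one of its vertices $v$ if $v$ is a site and the ray from $v$ in this direction enters the tile. Each interior vertex of a tiling has exactly one owner.

\begin{lemma}\label{lem:tiles}
There is a set of $M^{O(1)}$ tiles whose tilings correspond one-to-one to the configurations. The correspondence preserves weights, and the interior vertices of a tiling are the vertices of its configuration.
\end{lemma}

\begin{proof}
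An interior edge of a triangulation is \emph{locally Delaunay} if the circumcircle of each of its two triangles excludes the remaining vertex of the other. If no four vertices of a plane graph are cocircular, then there is exactly one triangulation of its vertices that contains the graph and in which all other interior edges are locally Delaunay. This is the constrained Delaunay triangulation~\cite{LL,Chew}. We apply this fact to a configuration together with the corners.

Vertices keep their labels, and demand edges to the sites that they name. Each interior edge is labeled by the two vertices opposite to it. We allow a tile if it meets the demands and the following conditions:
\begin{itemize}
\item it contains no required site except as a vertex;
\item the label of each interior side correctly lists the third vertex of the tile;
\item the ends of each interior side either name each other and are compatible, or else neither names the other and the side is locally Delaunay according to its label.
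\end{itemize}
The tilings are exactly the constrained Delaunay triangulations of the configurations. The weight of a tile is the product of the weights of the vertices that it owns.
\end{proof}

The \emph{depth} of a vertex in a tiling is its distance, in edges, from the nearest corner. The \emph{parent} of an interior vertex is its first neighbor of smaller depth, in a fixed ordering of the sites and corners.

\begin{lemma}\label{lem:depth}
At the cost of a polynomial increase in the number of tiles, we can extend every vertex label to record the depth and parent of the vertex, so that each tiling extends in exactly one way.
\end{lemma}

\begin{proof}
Give the corners depth $0$, and allow the sites any positive depth up to the number of sites. Require that the depths at the ends of each side differ by at most one. Let each site demand an edge to its parent, and require that the parent's depth be smaller by one and that no earlier neighbor have smaller depth. These are conditions on single tiles, and they hold exactly for the true depths and parents.
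\end{proof}

\subsection{Shallow tilings}

\begin{lemma}\label{lem:shallow}
Suppose we have at most $M$ tiles on at most $M$ sites, with weights in a commutative ring, and let $t\le M$ and $D\ge1$. The total weight of the tilings with at most $t$ interior vertices, all of depth at most $D$, can be computed with $M^{O(D)}$ operations.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:depth}. Then extend each vertex label again by an \emph{address}: a sequence of labeled vertices and edges that starts at a corner, ends at the vertex, and has length equal to its depth, which must be at most $D$. When a side of a tile joins a vertex to its parent, require that the address of the vertex be the address of the parent followed by this side and this vertex. By induction on depth, each tiling under consideration has exactly one valid choice of addresses. There are now $M^{O(D)}$ tiles.

Form an abstract tree $A$ on all addresses, by joining each address to the one obtained by deleting its last step, and adding the edges $o_1o_3$ and $o_3o_2$. A \emph{tree side} is a side that joins a vertex to its parent, or one of the sides $o_1o_3$ and $o_3o_2$ of $\Delta$. A tree side, with all its labels, corresponds to an edge of $A$ and is determined by that edge.

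For a directed labeled side $e=uv$ and an integer $a\ge0$, define $Z_a(e)$ as follows. If $e$ is a tree side, $Z_a(e)$ is $1$ for $a=0$ and $0$ otherwise. If not,
\[
Z_a(uv)=\sum_{\tau=uvw}\operatorname{weight}(\tau)\sum_{a_1+a_2=a-1}Z_{a_1}(uw)\,Z_{a_2}(wv),
\]
where $\tau$ ranges over the tiles that have the labeled side $uv$ and lie to its left. We claim that $Z_a(o_1o_2)$ is the total weight of the tilings with $a$ tiles. A tiling with $t'$ interior vertices has $2t'+1$ tiles, so the lemma follows by summing over $a\le 2t+1$.

Expand the recurrence fully. Each term is a binary tree of tiles, with tree sides at its leaves. In a tiling, the tree sides form a spanning tree, so the other edges are dual to a spanning tree of the faces. This dual tree enters $\Delta$ only through $o_1o_2$. Hence each tiling gives rise to exactly one term.

Conversely, consider any term. Treat directed labeled sides as formal symbols, with reversal changing the sign. The sum of the counterclockwise boundaries of the tiles in the term is $o_1o_2$ minus the sum of the leaves. The leaves, in order, form a walk in the tree $A$ from $o_1$ to $o_2$, so their sum is $o_1o_3+o_3o_2$. Thus the boundaries of the tiles add up to the boundary of $\Delta$. By winding numbers, the tiles cover $\Delta$ and have disjoint interiors. Moreover, every side of a tile that is not a side of $\Delta$ cancels against the same side, with the same labels, of another tile. So the tiles form a triangulation, and their labels agree across each edge and hence around each vertex. The term therefore comes from a tiling.
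\end{proof}

\subsection{Deep tilings}

We now cut an arbitrary tiling into shallow pieces. A tiling may have several small cuts, so we keep enough information to choose one of them canonically.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Take the tiles of Lemma~\ref{lem:tiles} and apply Lemma~\ref{lem:depth}. Let $r=\lceil\sqrt t\,\rceil$, and introduce variables $x_0,\dots,x_{r-1}$. Multiply the weight of each tile by $x_{d\bmod r}$ for each vertex that it owns, where $d$ is the depth of that vertex. We truncate all polynomials at total degree $t$, so that they have at most $(t+1)^r$ coefficients.

For each residue $j$, we will compute the total weight $Z^{(j)}$ of the tilings in which at most $t/r$ interior vertices have depth congruent to $j$ modulo $r$. Every tiling is counted for at least one $j$, and its monomial shows for which. For each monomial, take its coefficient from $Z^{(j)}$, where $j$ is the least index whose variable has exponent at most $t/r$. The sum of these coefficients is the required total weight.

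Fix $j$. Call a labeled vertex \emph{selected} if it is a corner or its depth is congruent to $j$. The \emph{skeleton} of a tiling is the labeled subgraph induced by the selected vertices. We try each of the $M^{O(\sqrt t)}$ labeled plane graphs $G$ that contain the boundary of $\Delta$ and at most $t/r$ further vertices, all selected. Let $X$ be the vertex set of $G$.

A tile is \emph{consistent} with $G$ if its selected vertices, and the sides between them, are vertices and edges of $G$ with the same labels, and the tile meets $G$ nowhere else. The tilings with skeleton $G$ are exactly the tilings by consistent tiles. Each consistent tile lies in the closure of one face of $G$, and tiles in different faces meet only within $G$, where the labels are fixed. So such a tiling is an independent choice, for each bounded face of $G$, of a way to fill that face with consistent tiles. Its weight is the product over the faces.

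To handle a face $F$, fix a triangulation $T_0$ of $X$ that contains $G$. Form a new tile set from the consistent tiles in $F$ and the triangles of $T_0$ outside $F$. The latter get weight one, with the labels of $G$ on their vertices and on edges of $G$, and blank labels on their other sides. The tilings by this new set correspond to the ways to fill $F$. Apply Lemma~\ref{lem:shallow} to the new set with
\[D=r+|X|=O(\sqrt t).\]
That lemma computes its own depths, and treats the old ones simply as parts of the labels. Multiply the results over the faces, and add over $G$. This takes $M^{O(\sqrt t)}$ operations in all.

It remains to show that the restriction to depth $D$ loses nothing. Let $T$ be a tiling with skeleton $G$, and let $T_F$ agree with $T$ in $F$ and with $T_0$ elsewhere. Then $T_F$ has at most $t$ interior vertices. Define the \emph{band} of an unselected vertex of depth $d$ in $T$ to be $\lfloor(d-j)/r\rfloor$. Adjacent unselected vertices have the same band. The triangles of $T$ in the open face $F$ are connected to each other across edges that are not in $G$, and each such edge has an unselected endpoint because $G$ is induced. Hence all vertices in $F$ have the same band.

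Now let $v$ be a vertex of $T_F$, and let $\pi$ be the path in $T$ that follows parents from $v$ to a corner. Depths decrease along $\pi$, so fewer than $r$ of its vertices lie in $F$. The edges of $\pi$ that run through $F$ belong to $T_F$. Each maximal subpath of $\pi$ outside $F$ has both ends in $X$. It lies in $\Delta\setminus F$, which is a union of closed cells of $T_0$, so it can be replaced by a path in $T_F$ that uses only vertices of $X$. Thus $v$ is connected to a corner within a subgraph of $T_F$ that has fewer than $r+|X|$ vertices, and its depth in $T_F$ is at most $D$.
\end{proof}

\subsection{Putting the pieces together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
We first find the core. The convex hull and $\inhull(S)$ take time $O(n\log n)$. Let $\kappa=\lceil\log^2n\rceil$; we may assume that $n\ge2\kappa+2$. If $\offline(S)\le\kappa$, then $L$ contains at least $\kappa+2$ of the first $2\kappa+2$ points, and no other line does. We find such a line by brute force, if there is one, and test it against $S$ in linear time. This determines the core whenever $m\le\kappa$. Otherwise $n\le 2^{\sqrt m}$, and we can afford to try every line through two points. After sorting the base points along $\Gamma$, we find the anchors and classes with $O(m^2)$ binary searches.

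Apply Lemma~\ref{lem:count} to each system from Lemma~\ref{lem:local}, with $t=12m$ and $M=(2m)^{O(1)}$, and add the results. By Lemma~\ref{lem:sketch}, the sum is $N$. Each $W(R)$ has $O(m\log n)$ bits. Every number in the computation is a sum of at most $2^{m^{O(1)}}$ products of $m^{O(1)}$ such weights, so it fits into $m^{O(1)}$ words. The total time is therefore $O(n\log n)+2^{O(\sqrt m\log m)}$.

For the third step, view the computation as acting on the integer coefficients of the polynomials. It uses only sums that count disjoint unions and products that count Cartesian products, so the recursive method of Nijenhuis and Wilf~\cite{NW} applies. We store the partial sums of every sum. To find the $i$th object counted by a sum, we locate the term that contains it by binary search. For a product, we split the index into a quotient and a remainder. This descends through $m^{O(1)}$ table entries, since it selects $O(m)$ tiles for each face of one skeleton, and each binary search has $m^{O(1)}$ steps.

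We arrive at a sketch and, for each class $R$, an index in $\{1,\dots,W(R)\}$. We convert that index into a filling one part at a time. The number of fillings whose first part is at least a given value is a binomial coefficient, so each part can be found by binary search. Lemma~\ref{lem:sketch} then gives the path or cycle. Each of these stages is a bijection, and together they take time $O(n)+(m\log n)^{O(1)}=O(n)+m^{O(1)}$.
\end{proof}

\section{The exponents of backtracking}

Eppstein~\cite{Epp} proved that $\npath=(n\cdot\nham)^{O(1)}$ and $\nsurround=\npoly^{O(1)}$. He gave examples in general position that force exponents of at least $1.585$ and $1.388$. In this section we find the exponents for all inputs with subexponential output. We write $k=\offline(S)$ and $h=\inhull(S)$, and let $m$ be the size of the core: $m=k$ in the line case and $m=h\ge1$ in the hull case. The line case is \emph{two-sided} if there are core points on both sides of $L$.

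\begin{theorem}\label{thm:estimates}
Each count in the following table is between $2^{-O(m)}(n/m)^a$ and $2^{O(m)}(n/m)^a$, for the value of $a$ shown.
\begin{center}
\begin{tabular}{l|ll|ll}
 & count & $a$ & count & $a$\\ \hline
line case & $\nham(S)$ & $k$ & $\npath(S)$ & $2k+2$\\
two-sided line case & $\npoly(S)$ & $k-1$ & $\nsurround(S)$ & $2k-2$\\
hull case & $\npoly(S)$ & $h$ & $\nsurround(S)$ & $h$
\end{tabular}
\end{center}
\end{theorem}

\subsection{Upper bound}

We refine the encoding used in~\cite{Epp}. It relies on the theorem of Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS} that $s$ points support only $2^{O(s)}$ plane graphs. This holds without general position, since a small enough perturbation keeps all of the graphs plane.

\begin{lemma}\label{lem:upper}
The upper bounds of Theorem~\ref{thm:estimates} hold.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:base}, deleting the core from a path or surrounding polygon leaves a family of \emph{runs} of consecutive base points. The structure is determined by its runs and by the plane graph formed by its remaining edges, which has $O(m)$ vertices. Suppose that the runs can be described by a set of at most $a$ positions along $\Gamma$ and $O(m)$ further bits. Then the number of structures is at most
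\[2^{O(m)}\sum_{i\le a}\binom ni\le 2^{O(m)}(n/m)^a.\]

A path has at most $k+1$ runs, and so at most $2k+2$ run ends. If it is Hamiltonian, the runs partition the base points and are described by at most $k$ breaks. A polygonalization in the line case has at most $k$ runs, with at most $k-1$ breaks. In the hull case, the runs of a surrounding polygon partition the base points cyclically, with at most $h$ breaks.

Finally, consider a surrounding polygon in the line case. If it visits both extreme base points, then these are two of its at most $2k$ run ends, leaving $2k-2$ to describe. Otherwise an extreme base point is inside the polygon, and the polygon crosses $L$ beyond that point. It must do so on an edge between two core points, so it has at most $k-1$ runs and $2k-2$ run ends.
\end{proof}

\subsection{Lower bound}

We attach each core point to a segment of $\Gamma$ by a triangle. The next lemma is related to the convex partitions of Garc\'ia and Tejel~\cite{GT}, and its second part uses the weighted distances of Aurenhammer~\cite{Aur}. We prove it in a form that tolerates collinear points.

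\begin{lemma}\label{lem:triangles}
Suppose we have $j$ points and $j$ pairwise disjoint closed segments, in one of these positions:
\begin{enumerate}
\item[(i)] the segments lie on a line, and the points lie strictly on one side of it;
\item[(ii)] the segments lie on pairwise non-adjacent sides of a convex polygon, possibly several to a side, and the points lie in its interior.
\end{enumerate}
Then the points can be matched to the segments so that the resulting closed triangles are disjoint.
\end{lemma}

\begin{proof}
For (i), with $j\ge2$, choose a pivot between the first two segments that is not collinear with any two of the points. Start with the ray from the pivot through the first segment, and rotate it until it has just passed one point. Its line separates that point and the first segment from all the other points and segments. Match these two and continue by induction.

For (ii), let $f_e$ be the distance from the line through segment $e$. It is an affine function on the polygon. Choose a matching $e\mapsto q_e$ that minimizes $\prod_e f_e(q_e)$. Rematch the points assigned to each side according to (i); this does not change the product. Now let $e$ and $e'$ lie on different sides, with matched points $q$ and $q'$. Exchanging $q$ and $q'$ cannot lower the product, so there is a $\rho>0$ with
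\[f_e(q)/f_{e'}(q)\le\rho\le f_e(q')/f_{e'}(q').\]
The affine function $f_e-\rho f_{e'}$ is negative on $e$ and positive on $e'$, because their sides are not adjacent. It is therefore negative on the triangle of $e$, except possibly at $q$, and positive on the triangle of $e'$, except possibly at $q'$, where it has the same weak signs. As $q\ne q'$, the triangles are disjoint.
\end{proof}

\begin{lemma}\label{lem:lower}
The lower bounds of Theorem~\ref{thm:estimates} hold.
\end{lemma}

\begin{proof}
If $m>n/10$, then $(n/m)^a=2^{O(m)}$, and it is enough that the counts are positive. So assume $m\le n/10$. By a \emph{detour} over a segment, we mean replacing it with the other two sides of its triangle from Lemma~\ref{lem:triangles}. In the line case, suppose that $k_1$ core points lie above $L$ and the rest below.

For paths, choose base points $s<u_1<v_1<\dots<u_k<v_k<s'$. Follow $L$ from $s$ to $s'$, with upward detours over the first $k_1$ segments $u_iv_i$ and downward detours over the others. Different choices give different non-crossing paths. The path is Hamiltonian if $s$ and $s'$ are the extreme base points and each pair $u_i,v_i$ is consecutive. Therefore
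\[\npath(S)\ge\binom{n-k}{2k+2},\qquad \nham(S)\ge\binom{n-2k-2}{k}.\]

In the two-sided case $1\le k_1\le k-1$. Let $s$ and $s'$ be the extreme base points, and choose base points $s<u_1<v_1<\dots<u_{k-1}<v_{k-1}<s'$. Form two chains that follow $L$ from $s$ to $s'$. The upper chain makes upward detours over $u_iv_i$ for $i<k_1$, and over $u_{k_1}s'$. The lower chain makes downward detours over $sv_{k_1}$, and over $u_iv_i$ for $i>k_1$. The two chains meet only at $s$ and $s'$, so they form a simple polygon. It visits every core point. Every base point that it misses has one chain passing above it and the other below, and so is inside. It misses none if each pair $u_i,v_i$ is consecutive. Therefore
\[\nsurround(S)\ge\binom{n-k-2}{2k-2},\qquad \npoly(S)\ge\binom{n-2k-1}{k-1}.\]

In the hull case, the base points divide $\Gamma$ into $n-h$ segments. Color the sides of the hull with three colors so that adjacent sides differ, and pick a color that has at least a third of the segments. On each side of that color, keep alternate segments, starting with the first. This leaves at least $(n-h)/6$ disjoint segments. Making detours over any $h$ of them turns $\Gamma$ into a polygonalization, so
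\[\nsurround(S)\ge\npoly(S)\ge\binom{\lceil(n-h)/6\rceil}{h}.\]

Each of these bounds has the form $\binom xa$, with $a$ as in the table, $a\le4m$, and $x\ge\max(a,n/10)$. Hence it is at least $(x/a)^a\ge2^{-O(m)}(n/m)^a$.
\end{proof}

\subsection{Putting the bounds together}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} prove Theorem~\ref{thm:estimates}. When $m=o(n)$, its error factors are negligible on a logarithmic scale.

\begin{corollary}\label{cor:exp}
Consider any sequence of non-collinear point sets with $n\to\infty$.
\begin{itemize}
\item If $\nham(S)=2^{o(n)}$, then $\npath(S)=\bigl(n\cdot\nham(S)\bigr)^{2+o(1)}$.
\item If $\npoly(S)=2^{o(n)}$, then $\nsurround(S)=\npoly(S)^{1+o(1)}$ when $h\le k$, and $\nsurround(S)=\npoly(S)^{2+o(1)}$ when $k<h$.
\end{itemize}
\end{corollary}

\begin{proof}
For paths, $k=o(n)$ by Lemma~\ref{lem:epp}. By Theorem~\ref{thm:estimates}, both $\log\npath(S)$ and $2\log(n\cdot\nham(S))$ are within $O(k)$ of $(2k+2)\log(n/k)$, and $\log(n/k)\to\infty$.

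For cycles, $\min(k,h)=o(n)$. If $h=0$, both counts are one. If $1\le h\le k$, use the hull case. If $k<h$, then some base point is interior to the hull, so the line case is two-sided and $k\ge2$. In each case we compare the two entries in one row of the table.
\end{proof}

Thus Eppstein's backtracking algorithms take time $n^{O(1)}N^{2+o(1)}$ on all inputs with subexponential output, and the exponent cannot be lowered. The lower bound persists for exponential output. For a small constant $\varepsilon>0$, put all but $\lfloor\varepsilon n\rfloor$ points on a line, with some of the others on each side. All four counts are then exponential in $n$, and by Theorem~\ref{thm:estimates} both exponents are at least $2-O(1/\log(1/\varepsilon))$.

\section{Conclusions}

The non-crossing Hamiltonian paths and the polygonalizations of any point set can be counted exactly, and indexed, in time near-linear in the input plus subpolynomial in the output. Removing the factor $\log\log N$ from our exponent would in particular improve the $n^{O(\sqrt n)}$ counting algorithm of Marx and Miltzow. Our tables take as much space as time, and we do not know whether the same time bound can be achieved in polynomial space. Finally, we conjecture that $\npath(S)\le(n\cdot\nham(S))^{2+o(1)}$ and $\nsurround(S)\le\npoly(S)^{2+o(1)}$ for all point sets. Corollary~\ref{cor:exp} proves this when the counts are subexponential, and shows that it would be best possible.

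\end{document}
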